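\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\clq}{\mathcal{Q}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Rank of a co-doubly commuting submodule]
{A short proof that a non-trivial co-doubly commuting submodule has rank $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\vp$ and $\psi$ be non-constant inner functions on the unit disc,
with model spaces $\clq_\vp$ and $\clq_\psi$. Chattopadhyay, Das and
Sarkar answered a question of Douglas and Yang by showing that, in
$H^2(\D^2)$,
\[
\rank\,(\clq_\vp \otimes \clq_\psi)^\perp = 2.
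\]
We deduce this from a single Wronskian-type identity and the
Cauchy--Schwarz inequality. The proof applies without change to two
inner functions of disjoint sets of variables on a polydisc.
\end{abstract}

\maketitle

\section{Introduction}

Let $H^2 = H^2(\D^2)$ be the Hardy space of the bidisc, with coordinates
$z$ and $w$. A \emph{submodule} is a closed subspace $\cls \subseteq H^2$
that is invariant under multiplication by $z$ and by $w$. A set
$E \subseteq \cls$ \emph{generates} $\cls$ if
\[
\cls = \overline{\operatorname{span}}\,
\{ pf : p \in \mathbb{C}[z,w],\ f \in E \},
\]
and $\rank \cls$ is the least cardinality of a generating set.

In one variable there is nothing to compute: by Beurling's theorem,
each non-zero shift invariant subspace of $H^2(\D)$ is
$\theta H^2(\D)$ for an inner function $\theta$, and so has one
generator. On the bidisc the rank can be infinite \cite{R}, and even
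for explicit submodules it can be hard to tell whether one generator
suffices. This note concerns a basic instance of that problem.

For an inner function $\theta$ on $\D$, write
$\clq_\theta = H^2(\D) \ominus \theta H^2(\D)$. We identify $H^2$ with
$H^2(\D) \otimes H^2(\D)$ and, through boundary values, with a subspace
of $L^2(\T^2, m)$, where $m$ is normalized Lebesgue measure.
Multiplication by a bounded holomorphic function $\theta$ is denoted by
$M_\theta$.

A submodule $\cls$ is \emph{co-doubly commuting} if the compressions
$C_z, C_w$ of $M_z, M_w$ to $\cls^\perp$ satisfy
$C_z C_w^* = C_w^* C_z$. By \cite{INS, S}, this happens exactly when
\begin{equation}\label{eq:tensor}
\cls = (\clq_1 \otimes \clq_2)^\perp
\end{equation}
for closed $M_z^*$-invariant subspaces $\clq_1, \clq_2$ of $H^2(\D)$.
We use this description only in Corollary \ref{cor}. The non-trivial
case is the one in which neither factor is $\{0\}$ or $H^2(\D)$, that
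is, $\clq_1 = \clq_\vp$ and $\clq_2 = \clq_\psi$ with $\vp$ and $\psi$
non-constant inner functions. For this case Chattopadhyay, Das and
Sarkar \cite{CDS} proved that
\[
\rank\,(\clq_\vp \otimes \clq_\psi)^\perp = 2,
\]
which settled a question of Douglas and Yang \cite[p.~220]{DY}. Our
purpose is to give a simpler proof of their theorem.

The upper bound is easy, and is contained in \cite[Theorem 6.2]{CDS0}.
For the lower bound, the proof in \cite{CDS} applies a lemma on
semi-invariant subspaces twice, in order to pass to the compression of
the shifts to
$(\vp\clq_\vp \otimes \clq_\psi) \oplus (\clq_\vp \otimes \psi\clq_\psi)$.
It then expands an arbitrary non-zero vector of that space in
orthonormal bases, and uses the conjugations of the two model spaces to
construct a non-zero vector orthogonal to its orbit. A different
approach, due to Chattopadhyay, Sarkar and Sarkar \cite{CSS}, works in
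any number of variables. It requires each inner function to have a zero
in $\D$, and so does not cover singular inner functions.

The proof below needs no compressions, bases or conjugations. We treat
$M_\vp^*$ as a derivative and form the ``Wronskian''
\[
h \, M_\vp^* g - g \, M_\vp^* h .
\]
If $g$ and $h$ are polynomial multiples of one element $f$ of the
submodule, then this expression is divisible by $\psi f$. For
$(g,h) = (\vp,\psi)$ it equals $\psi\,(1 - \overline{\vp(0)}\vp)$. One
integration shows that these two facts are incompatible when $f$ is a
generator.

Using the commutativity of a continuous product to rule out cyclic
vectors is not a new idea. It underlies the final cancellation in
\cite{CDS}, Deddens' argument that the direct sum of the shift and its
adjoint is not cyclic (see \cite{H}), and the non-cyclicity criteria for
direct sums in \cite{A, BM}. The contribution here is the identity
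\eqref{eq:wronskian}, which applies this idea directly to the
submodule and makes the reductions of \cite{CDS} unnecessary.

\section{Proof of the main result}

We regard $\vp = \vp(z)$ and $\psi = \psi(w)$ as functions on the
bidisc. The operators $M_\vp$ and $M_\psi$ are isometries acting on
different factors of $H^2(\D) \otimes H^2(\D)$. Hence
\begin{equation}\label{eq:rules}
M_\vp^*(\vp h) = h, \qquad M_\vp^*(\psi h) = \psi\, M_\vp^* h
\qquad (h \in H^2),
\end{equation}
and the orthogonal projection onto $\clq_\vp \otimes \clq_\psi$ is
\[
P = (I - M_\vp M_\vp^*)(I - M_\psi M_\psi^*).
\]

\begin{thm}[Chattopadhyay, Das and Sarkar]\label{main}
Let $\vp, \psi \in H^\infty(\D)$ be non-constant inner functions. Then
the submodule $\cls = (\clq_\vp \otimes \clq_\psi)^\perp$ of $H^2(\D^2)$
has rank $2$.
\end{thm}

\begin{proof}
Both $\vp H^2$ and $\psi H^2$ are orthogonal to
$\clq_\vp \otimes \clq_\psi$. Conversely, expanding $Pf = 0$ shows that
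every $f \in \cls$ lies in $\vp H^2 + \psi H^2$. Thus
$\cls = \vp H^2 + \psi H^2$. As the polynomials are dense in $H^2$, the
set $\{\vp, \psi\}$ generates $\cls$, and $\rank \cls \leq 2$.

Suppose that a single function $f = \vp a + \psi b$, with
$a, b \in H^2$, generates $\cls$. Choose polynomials $p_n, q_n$ such
that $p_n f \to \vp$ and $q_n f \to \psi$ in $H^2$. By
\eqref{eq:rules},
\[
M_\vp^*(pf) = pa + \psi\, M_\vp^*(pb)
\]
for every polynomial $p$. The terms $p_n q_n a f$ therefore cancel in
\begin{equation}\label{eq:wronskian}
(q_n f)\, M_\vp^*(p_n f) - (p_n f)\, M_\vp^*(q_n f) = \psi f u_n,
\end{equation}
where $u_n = q_n M_\vp^*(p_n b) - p_n M_\vp^*(q_n b) \in H^2$. By the
Cauchy--Schwarz inequality, the left side converges in $L^1(\T^2)$ to
\[
\psi\, M_\vp^* \vp - \vp\, M_\vp^* \psi
= \psi\,(1 - \overline{\vp(0)}\vp);
\]
here we used \eqref{eq:rules} and $M_\vp^* 1 = \overline{\vp(0)}$. Since
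$|\psi| = 1$ a.e.\ on $\T^2$, it follows that
\begin{equation}\label{eq:limit}
f u_n \longrightarrow 1 - \overline{\vp(0)}\vp
\quad \text{in } L^1(\T^2).
\end{equation}

Now consider
\[
k = P1 = (1 - \overline{\vp(0)}\vp)(1 - \overline{\psi(0)}\psi),
\]
a bounded function orthogonal to $\cls$. We have
$\int f u \bar{k} \, dm = 0$ for every polynomial $u$, and hence, since
$f \bar{k} \in L^2(\T^2)$, for every $u \in H^2$. Integrating
\eqref{eq:limit} against $\bar{k}$ and using $\vp \perp k$, we obtain
\[
0 = \langle 1 - \overline{\vp(0)}\vp, k \rangle
= \langle 1, k \rangle
= (1 - |\vp(0)|^2)(1 - |\psi(0)|^2).
\]
This is impossible, because $|\vp(0)| < 1$ and $|\psi(0)| < 1$ by the
maximum principle. Hence $\rank \cls = 2$.
\end{proof}

The assumption that $\vp$ and $\psi$ are non-constant is the
non-triviality assumption of \cite[Section 1]{CDS}. It is necessary,
since otherwise $\cls = H^2$.

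The answer to the question of Douglas and Yang now follows as in
\cite{CDS}.

\begin{cor}\label{cor}
A non-zero co-doubly commuting submodule $\cls$ of $H^2(\D^2)$ has rank
one precisely when $\cls = \Theta H^2(\D^2)$ for an inner function
$\Theta$ that depends on at most one of the variables.
\end{cor}

\begin{proof}
The submodule $\Theta H^2$ is generated by $\Theta$. For the converse,
let $\rank \cls = 1$ and write $\cls$ as in \eqref{eq:tensor}. If a
factor $\clq_j$ is $\{0\}$, take $\Theta = 1$. Otherwise, Beurling's
theorem and Theorem \ref{main} force one factor to be $H^2(\D)$. Since
$\cls \neq \{0\}$, the other factor is $\clq_\theta$ for some inner
function $\theta$. Then $\cls$ is $\theta(z) H^2$ or $\theta(w) H^2$.
\end{proof}

\begin{rem}
The proof of Theorem \ref{main} never uses that $z$ and $w$ are single
variables. Read with $z \in \D^r$ and $w \in \D^s$, it shows that the
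submodule
\[
\vp(z) H^2(\D^{r+s}) + \psi(w) H^2(\D^{r+s})
\]
has rank $2$ for all non-constant inner functions $\vp$ on $\D^r$ and
$\psi$ on $\D^s$.
\end{rem}

It is asked in \cite{CDS} whether
\[
\rank\,(\clq_{\vp_1} \otimes \cdots \otimes \clq_{\vp_d})^\perp = d
\]
for $d > 2$ non-constant inner functions on $\D$. The answer is yes when
every $\vp_j$ has a zero \cite{CSS}. We do not settle the general case:
a $d \times d$ analogue of \eqref{eq:wronskian} involves products of $d$
functions in $H^2(\D^d)$, and for $d > 2$ these need not be integrable.

\begin{thebibliography}{99}

\bibitem{A}
A. Atzmon, \emph{Multilinear mappings and estimates of multiplicity},
Integral Equations Operator Theory \textbf{10} (1987), 1--16.

\bibitem{BM}
F. Bayart and \'E. Matheron, \emph{Hypercyclic operators failing the
Hypercyclicity Criterion on classical Banach spaces}, J. Funct. Anal.
\textbf{250} (2007), 426--441.

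\bibitem{CDS0}
A. Chattopadhyay, B. K. Das and J. Sarkar, \emph{Tensor product of
quotient Hilbert modules}, J. Math. Anal. Appl. \textbf{424} (2015),
727--747; arXiv:1310.5122.

\bibitem{CDS}
A. Chattopadhyay, B. K. Das and J. Sarkar, \emph{Rank of a co-doubly
commuting submodule is $2$}, Proc. Amer. Math. Soc. \textbf{146} (2018),
1181--1187; arXiv:1702.01263.

\bibitem{CSS}
A. Chattopadhyay, J. Sarkar and S. Sarkar, \emph{Multiplicities,
invariant subspaces and an additive formula}, arXiv:1812.05435.

\bibitem{DY}
R. G. Douglas and R. Yang, \emph{Operator theory in the Hardy space over
the bidisk (I)}, Integral Equations Operator Theory \textbf{38} (2000),
207--221.

\bibitem{H}
P. R. Halmos, \emph{A Hilbert Space Problem Book}, 2nd ed., Springer,
New York, 1982.

\bibitem{INS}
K. Izuchi, T. Nakazi and M. Seto, \emph{Backward shift invariant
subspaces in the bidisc II}, J. Operator Theory \textbf{51} (2004),
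361--376.

\bibitem{R}
W. Rudin, \emph{Function Theory in Polydiscs}, Benjamin, New York, 1969.

\bibitem{S}
J. Sarkar, \emph{Jordan blocks of $H^2(\D^n)$}, J. Operator Theory
\textbf{72} (2014), 371--385.

\end{thebibliography}

\end{document}
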